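\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\va}{\varepsilon}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Infinitely many segregated solutions]
{Infinitely many segregated solutions for competitive
Schr\"odinger systems with three or more components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of the autonomous cubic system
$$
-\Delta u_i+\lambda_iu_i=\mu_iu_i^3+\sum_{j\ne i}\beta_{ij}u_j^2u_i,
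\qquad u_i\in H^1(\R^N),\quad i=1,\cdots,m,
$$
where $N=2,3$ and $\lambda_i,\mu_i>0$. It describes, for instance, a
mixture of $m$ Bose--Einstein condensates.

If $m\ge3$ and all the couplings $\beta_{ij}=\beta_{ji}$ are negative, we
prove that there are infinitely many non-radial positive solutions. The
coefficients are otherwise arbitrary. In particular, the equations need
not be alike, and the repulsion may be as weak as one wishes. The result
extends to a class of systems with couplings of both signs. The solutions
are segregated, and their bumps lie on a large wheel.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the system
\begin{equation}\label{eq}
\left\{
\begin{array}{ll}
-\Delta u_i+\lambda_iu_i=\mu_iu_i^3+\sum\limits_{j\ne i}\beta_{ij}u_j^2u_i,
\hspace{1cm}& x\in\R^N,\vspace{0.2cm}\\
u_i>0,\quad u_i\in H^1(\R^N),\quad i=1,\cdots,m,
\end{array}
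\right.
\end{equation}
where $N\in\{2,3\}$, $\lambda_i>0$, $\mu_i>0$ and
$\beta_{ij}=\beta_{ji}\in\R$. Its solutions are the profiles of standing
waves $e^{\ii\lambda_it}u_i(x)$ of $m$ coupled Gross--Pitaevskii
equations, which model mixtures of condensates and incoherent beams in
Kerr media. The components $u_i$ and $u_j$ attract each other if
$\beta_{ij}>0$ and repel each other if $\beta_{ij}<0$. The system is
called competitive when all the couplings are repulsive.

If all the couplings are attractive, every solution of \eqref{eq} is
radial about some point \cite{BS}. Competitive systems behave
differently. They have no ground state \cite{LW1}, and they may have many
solutions. For two equations with $\lambda_1=\lambda_2$,
$\mu_1=\mu_2=\mu$ and $\beta_{12}\le-\mu$, infinitely many radial
solutions were found in \cite{WW2,DWW}, and infinitely many non-radial
ones by Wei and Weth \cite{WW1}. Tian and Wang \cite{TW} obtained
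infinitely many radial solutions for $m$ identical equations with
$\beta_{ij}\equiv\beta\le-\mu/(m-1)$. Radial solutions whose number grows
with the strength of the repulsion were constructed in \cite{BDW,TV}. All
these multiplicity results need the repulsion to be strong enough, and
those giving infinitely many solutions also exploit a special relation
between the equations.

Less is known for weak repulsion. When $m=2$ and $\beta_{12}\to0^-$,
T.-C.~Lin and Wei \cite{LW2} placed the bumps of one component on a
regular polygon around a single bump of the other, under a restriction on
$\lambda_1/\lambda_2$. For fixed weak couplings, infinite families of
solutions have been constructed after replacing the constants $\lambda_i$
by slowly decaying potentials; see Peng and Wang \cite{PW}, Pistoia and
Vaira \cite{PV}, Li, Wei and Wu \cite{LWW}, and the recent preprint
\cite{HLWW}. There the potentials supply the force that keeps the bumps
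in place, so those constructions do not apply to \eqref{eq}. This leaves
a basic question: does a competitive system \eqref{eq}, with fixed and
unrelated coefficients, have infinitely many solutions? As far as we
know, this has been open for every $m\ge2$, and for weak repulsion it has
been open even when the equations are identical. We show that the answer
is yes for every $m\ge3$.

Some notation is needed for the statements. Let $U$ be the positive
radial solution in $H^1(\R^N)$ of $-\Delta U+U=U^3$. We use the following
classical facts \cite{GNN,K,W}. The solution is unique, $U'(r)<0$ for
$r>0$, and
\begin{equation}\label{decay}
\lim_{r\to\infty}r^{\frac{N-1}2}e^rU(r)\in(0,\infty),\qquad
\lim_{r\to\infty}\frac{U'(r)}{U(r)}=-1.
\end{equation}
The kernel of $-\Delta+1-3U^2$ in $H^1(\R^N)$ is spanned by
$\partial_1U,\cdots,\partial_NU$. Put
$$
a_i=\sqrt{\lambda_i},\qquad a_{ij}=\min\{a_i,a_j\},\qquad
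U_i(x)=a_i\mu_i^{-1/2}U(a_ix),
$$
so that $-\Delta U_i+\lambda_iU_i=\mu_iU_i^3$. On $H=(H^1(\R^N))^m$ we
use the norm $\|u\|^2=\sum_i\|u_i\|_i^2$, where
$\|v\|_i^2=\int(|\nabla v|^2+\lambda_iv^2)$, and we denote the dual norm
by $\|\cdot\|_*$. The energy of \eqref{eq} is
$$
I(u)=\frac12\|u\|^2-\frac14\sum_i\mu_i\int_{\R^N}u_i^4
-\frac12\sum_{i<j}\beta_{ij}\int_{\R^N}u_i^2u_j^2 .
$$
We write $f\asymp g$ if $f/g$ lies between two positive constants.

\begin{theorem}\label{main}
Let $N\in\{2,3\}$, $m\ge3$ and $\beta_{ij}<0$ for all $i\ne j$. Then
\eqref{eq} has infinitely many solutions which are not related by rigid
motions.

More precisely, for infinitely many integers $k$ there is a solution
$u^k$, invariant under the rotation by $2\pi/k$ in the $(x_1,x_2)$
plane, such that as $k\to\infty$
$$
\Bigl\|u^k_i-\sum_{P\in X^k_i}U_i(\cdot-P)\Bigr\|_{H^1}\to0,\qquad
\int_{\R^N}(u^k_i)^2(u^k_j)^2\to0\quad(i\ne j),\qquad I(u^k)\asymp k^2 .
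$$
Here $X_1^k,\cdots,X_m^k$ are disjoint finite subsets of that plane, each
with at least $k$ points, and any two points of their union are at
distance at least $ck^2\ln k$, with $c>0$ independent of $k$. No
component of $u^k$ is radial about any point.
\end{theorem}

We can also allow couplings of both signs. The \emph{repulsion graph} of
\eqref{eq} has the vertices $1,\cdots,m$, and $i\ne j$ are joined when
$\beta_{ij}<0$. As in \cite{AC}, let
$$
\Lambda_{ij}=\inf_{v\in H^1(\R^N)\setminus\{0\}}
\frac{\|v\|_i^2}{\int_{\R^N}U_j^2v^2}>0 .
$$
If $\lambda_i=\lambda_j$, then $U_j$ is the first eigenfunction, and
$\Lambda_{ij}=\mu_j$.

\begin{theorem}\label{main2}
Let $N\in\{2,3\}$. Suppose that the repulsion graph is connected, that
each of its vertices has at least two neighbors, and that
$\beta_{ij}<\Lambda_{ij}$ for all $i\ne j$. Then all the conclusions of
Theorem~\ref{main} hold.
\end{theorem}

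\begin{remark}
The coefficients in both theorems are fixed, and no parameter of the
system tends to a limit. For example, Theorem~\ref{main2} covers a ring
of $m\ge3$ species in which only neighbors interact, and do so
repulsively. The bound $\beta_{ij}<\Lambda_{ij}$ cannot be replaced by
$\beta_{ij}\le\Lambda_{ij}$, see Proposition~\ref{sharp}.
\end{remark}

\begin{remark}\label{two}
The case $m=2$ is not covered, and we make no claim about it. The
obstacle is visible in the decay rates. Two bumps of the component $u_i$
at distance $d$ attract each other with a force of exponential order
$e^{-a_id}$, while bumps of $u_i$ and $u_j$ repel each other with a force
of order $e^{-2a_{ij}d}$. So in a chain of alternating bumps of two
species, the attraction of second neighbors has the same exponential
order as the repulsion of first neighbors. A third species removes this
coincidence.
\end{remark}

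Our starting point is the work of C.-S.~Lin and Peng \cite{LP} on systems
with a small \emph{linear} coupling $\va$, which builds on \cite{ACR}.
They put the bumps of two components on interlaced polygons and balance
the attraction inside each component against the repulsion between the
components. One of the two forces carries the small factor $\va$, and the
balance occurs at a distance equal to $|\ln\va|$ divided by a difference
of two geometric rates. Since the coupling produces a large error, they
first correct the bumps and only then glue them. We use both ideas.

System \eqref{eq} offers no small factor, so we create one
geometrically. We put the bumps on a wheel with $k$ spokes, taking $k$ as
the large parameter as in Wei and Yan \cite{WY}. The hub and the spokes
consist of bumps of one component and are under tension. The rim runs
through all the components and is under compression. This shape is
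borrowed from the sign-changing solutions of a single equation found by
Musso, Pacard and Wei \cite{MPW}. The spokes bear only the fraction
$\sigma=2\sin(\pi/k)$ of the force in the rim, and $\sigma$ takes over
the role of $\va$: the wheel closes up when neighboring bumps are at a
distance of order $|\ln\sigma|/\nu$, where $\nu$ is a difference of two
geometric rates which we make small.

Two further difficulties have to be met. First, if the forces have size
$e^{-t}$, then the sum of the bumps solves \eqref{eq} only up to an error
$e^{-t/2}$. The response to this error changes the repulsion at leading
order when $\lambda_i\ne\lambda_j$, and it has to be built into the
approximate solution. Secondly, our rim has in general no reflection
symmetry, so the bumps can move in all directions of the plane and
extremizing the reduced energy is of no use. We obtain a $C^1$ expansion
of this energy from a $C^0$ expansion by interpolation, and we solve the
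balancing equations by the Poincar\'e--Miranda theorem.

The paper is arranged as follows. The corrected approximate solution is
built in section~2. Section~3 contains a more precise existence
statement, the reduction, and the proof of Theorem~\ref{main}. Mixed
couplings are treated in section~4. The interaction and energy estimates
are proved in the appendix.

\section{An approximate solution}

In sections 2 and 3 and in the appendix we assume:
\begin{itemize}
\item[(H1)] $\beta_{ij}<\Lambda_{ij}$ for all $i\ne j$.
\item[(H2)] There is a periodic sequence $(i_l)_{l\in\mathbb Z}$, of
period $q$, which takes all the values $1,\cdots,m$ and satisfies
$$
i_l\ne i_{l+1},\qquad i_l\ne i_{l+2},\qquad \beta_{i_li_{l+1}}<0
\qquad\text{for all }l.
$$
\end{itemize}
Note that $q\ge3$. In the situation of Theorem~\ref{main}, (H1) is
obvious and (H2) holds for the periodic repetition of $1,2,\cdots,m$.

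A \emph{configuration} is a finite set $X\subset\R^N$ in which each point
$P$ has a type $i(P)\in\{1,\cdots,m\}$. Let $\e_1,\cdots,\e_m$ be the
standard basis of $\R^m$, and set
$$
U_P=U_{i(P)}(\cdot-P),\qquad W=W_X=\sum_{P\in X}U_P\,\e_{i(P)} .
$$
For distinct points $P,Q$ of types $i,j$, define
$$
\delta(P,Q)=\begin{cases}
a_i|P-Q|,& i=j,\\
2a_{ij}|P-Q|,& i\ne j.
\end{cases}
$$
Fix $\gamma\in(0,1)$; its value will be given in Lemma~\ref{geom}. For
large $t$, we call $X$ \emph{$t$-admissible} if the following conditions
hold.
\begin{itemize}
\item[(A1)] $X$ has at most $t$ points, and $\delta(P,Q)>t-\sqrt t$ for
all $P\ne Q$.
\item[(A2)] If $P,Q$ have types $i\ne j$, then either
$\delta(P,Q)>(1+\gamma)t$, or $\delta(P,Q)<t+\sqrt t$ and
$\beta_{ij}<0$. In the second case $\{P,Q\}$ is called a \emph{bond}.
\item[(A3)] No point has bonds to two different points of the same type.
\end{itemize}
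By (A1) there is $c_0>0$ such that distinct points of $X$ are more than
$4c_0t$ apart. In particular $\|W\|_{L^\infty}\le C$, and the values of
$U_Q$, $Q\ne P$, add up to $O(e^{-ct})$ on $B_{2c_0t}(P)$. Since
$H^1(\R^N)\subset L^3\cap L^4$, the multilinear forms $I^{(r)}(W+\phi)$,
$r\ge2$, are bounded on $H$ uniformly in $X$ and in $\|\phi\|\le1$.

We write $f\preceq e^{-st}$ if, for each $\eta>0$, we have
$|f|\le C_\eta e^{-(s-\eta)t}$ with $C_\eta$ independent of $t$ and $X$.
This notation absorbs powers of $t$ and factors $e^{C\sqrt t}$. By
\eqref{decay}, for $r\le4$ points $P_1,\cdots,P_r$, not necessarily
distinct, and $s\in\{1,2,\infty\}$,
\begin{equation}\label{prod}
\|U_{P_1}\cdots U_{P_r}\|_{L^s}\le C_\eta
\exp\Bigl(-(1-\eta)\min_{x\in\R^N}\sum_{h=1}^ra_{i(P_h)}|x-P_h|\Bigr).
\end{equation}

We now correct $W$. Let $\mathcal B$ be the set of ordered pairs $(P,Q)$
such that $\{P,Q\}$ is a bond and $a_{i(P)}\le a_{i(Q)}$. For such a
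pair, of types $i$ and $j$, put $b_{ij}=-\beta_{ij}>0$ and
$E_{PQ}=b_{ij}U_Q^2U_P$. Let $\psi_{PQ}\in H^1(\R^N)$ solve
\begin{equation}\label{psi}
-\Delta\psi_{PQ}+\lambda_i\psi_{PQ}+b_{ij}U_Q^2\psi_{PQ}=-E_{PQ}.
\end{equation}
Thus $\psi_{PQ}$ is the change in the tail of $U_P$ caused by the bump at
$Q$. We have $2a_j-a_i\ge a_i$ and $a_i|P-Q|=\delta(P,Q)/2$. Moreover
$(-\Delta+\lambda_i)e^{-a_i|x|/2}\ge\frac34\lambda_ie^{-a_i|x|/2}$. The
triangle inequality and the maximum principle therefore give
\begin{equation}\label{point}
E_{PQ}(x)+|\psi_{PQ}(x)|\le Ce^{-\delta(P,Q)/2}e^{-a_i|x-Q|/2}.
\end{equation}
Our approximate solution is $W+\psi$, where
$$
\psi=\sum_{(P,Q)\in\mathcal B}\psi_{PQ}\,\e_{i(P)} .
$$

Finally, fix a radial nonincreasing function
$\zeta\in C_c^\infty(B_1(0))$, $\zeta\not\equiv0$. Then
\begin{equation}\label{theta}
\int_{\R^N}\nabla U_i\otimes\nabla\zeta=\vartheta_i\,\mathrm{Id},
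\qquad\vartheta_i>0.
\end{equation}
Define $Z=Z_X:H\to(\R^N)^X$ by
$$
(Z\phi)_P=\int_{\R^N}\phi_{i(P)}(x)\nabla\zeta(x-P)\,dx,
$$
and let $Z^*$ be its adjoint.

\begin{proposition}\label{approx}
There is $\gamma_1\in(0,\gamma/2]$ such that, for all large $t$ and all
$t$-admissible $X$,
\begin{gather}
\|I'(W)\|_*+\|\psi\|\preceq e^{-t/2},\label{e1}\\
\Bigl\|I'(W)-\sum_{(P,Q)\in\mathcal B}E_{PQ}\,\e_{i(P)}\Bigr\|_*
\preceq e^{-(\frac12+\gamma_1)t},\label{e2}\\
\|I'(W)+I''(W)\psi\|_*+\|I'(W+\psi)\|_*+|Z\psi|
\preceq e^{-(\frac12+\gamma_1)t}.\label{e3}
\end{gather}
\end{proposition}

\begin{proof}
The $i$-th component of $I'(W)$ is
$$
-\mu_i\Bigl(W_i^3-\sum_{i(P)=i}U_P^3\Bigr)-\sum_{j\ne i}\beta_{ij}W_j^2W_i .
$$
We expand it into at most $Ct^3$ monomials and estimate their $L^2$ norms
by \eqref{prod}. A monomial from the first part contains two distinct
points of type $i$, so it is $\preceq e^{-t}$. A monomial from the second
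part is a multiple of $U_QU_{Q'}U_P$, where $Q,Q'$ have the same type
$j\ne i$. For it, the minimum in \eqref{prod} is at least
$\frac12\max\{\delta(P,Q),\delta(P,Q')\}$. So it is
$\preceq e^{-(1+\gamma)t/2}$ unless $\{P,Q\}$ and $\{P,Q'\}$ are both
bonds, and then $Q=Q'$ by (A3). If $\{P,Q\}$ is a bond with $a_i>a_j$,
the minimum for $U_Q^2U_P$ equals
$$
\min\{a_i,2a_j\}|P-Q|=\frac{\min\{a_i,2a_j\}}{2a_j}\,\delta(P,Q),
$$
and the last fraction exceeds $\frac12$. The remaining monomials are the
$E_{PQ}$. This proves \eqref{e2}. Then \eqref{e1} follows from
\eqref{psi} and \eqref{point}.

Let $(P,Q)\in\mathcal B$ and $i=i(P)$. By \eqref{psi}, each component of
$I''(W)(\psi_{PQ}\e_i)+E_{PQ}\e_i$ is a sum of at most $Ct^2$ bounded
multiples of functions $U_RU_{R'}\psi_{PQ}$ with $R\ne Q$. Since
$|R-Q|>4c_0t$, \eqref{point} shows that their $L^2$ norms are
$\preceq e^{-(1/2+c)t}$ for some $c>0$. The same bound holds for
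$Z(\psi_{PQ}\e_i)$, which only involves the values of $\psi_{PQ}$ near
points of type $i\ne i(Q)$. Together with \eqref{e2} and
$$
\|I'(W+\psi)-I'(W)-I''(W)\psi\|_*\le C\|\psi\|^2\preceq e^{-t},
$$
this gives \eqref{e3}, after decreasing $\gamma_1$.
\end{proof}

\section{Segregated vector solutions for competitive systems}

We first describe the wheel. Relabel the components so that $i_0=1$. By
(H2) and $q\ge3$, the number
$$
A=a_1\sum_{l=1}^q\frac1{2a_{i_{l-1}i_l}}-1
$$
is positive: the terms $l=1$ and $l=q$ of the sum are each at least
$1/(2a_1)$, and there is a further term. There are infinitely many
integers $k$ for which some positive integer $n$ satisfies
\begin{equation}\label{kn}
0\le\frac{Ak}{2\pi}-n<\frac1k .
\end{equation}
If $A/2\pi$ is rational, take the multiples of its denominator. Otherwise
take the convergents $n/k$ of its continued fraction which lie below it.
From now on $k$ is a large integer of this kind, and
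$$
\omega=e^{2\pi\ii/k},\qquad \sigma=|\omega-1|=2\sin\frac\pi k,\qquad
\nu=\frac{A-n\sigma}{a_1}.
$$
Since $n\asymp k$ and $2\pi/k-\sigma\asymp k^{-3}$, we have
\begin{equation}\label{nu}
a_1\nu=\frac{2\pi}k\Bigl(\frac{Ak}{2\pi}-n\Bigr)
+n\Bigl(\frac{2\pi}k-\sigma\Bigr)\asymp k^{-2}.
\end{equation}

Identify the $(x_1,x_2)$ plane with $\C$. Take points $x^0,\cdots,x^n$ of
type $1$ and points $y^l$ of type $i_l$, $1\le l\le q-1$, in this plane,
and put $y^0=x^n$, $y^q=\omega x^n$. The wheel is the configuration
$$
X=\bigcup_{r=0}^{k-1}\omega^r\{x^0,\cdots,x^n,y^1,\cdots,y^{q-1}\}.
$$
The rotations of $x^0,\cdots,x^n$ form the \emph{spokes}, and the
rotations of $y^0,\cdots,y^{q-1}$ form the \emph{rim}. The \emph{edges}
are the rotations of the pairs $\{x^0,\omega x^0\}$, $\{x^{j-1},x^j\}$
and $\{y^{l-1},y^l\}$. We describe them by vectors $z_\alpha\in\C$, to
which we attach weights $w_\alpha$ and rates $\kappa_\alpha$,
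$0\le\alpha\le n+q$:
$$
\begin{array}{llll}
z_0=(\omega-1)x^0, & w_0=1, & \kappa_0=a_1,&\vspace{0.15cm}\\
z_j=\dfrac{\omega-1}{\sigma}(x^j-x^{j-1}),\quad & w_j=\sigma, &
\kappa_j=a_1, & 1\le j\le n,\vspace{0.15cm}\\
z_{n+l}=y^l-y^{l-1}, & w_{n+l}=-1,\quad &
\kappa_{n+l}=2a_{i_{l-1}i_l},\quad & 1\le l\le q.
\end{array}
$$
Then $|z_\alpha|$ is the length of the corresponding edge. The points
$x^j,y^l$ correspond linearly and bijectively to the elements of
$$
\mathcal H=\{z\in\C^{n+q+1}:\ S(z)=0\},\qquad
S(z)=\sum_\alpha w_\alpha z_\alpha .
$$
We write $X(z)$ for the wheel given by $z\in\mathcal H$. Observe that
\begin{equation}\label{weights}
\sum_\alpha\frac{w_\alpha}{\kappa_\alpha}=-\nu,\qquad
\sum_\alpha|w_\alpha|\le C.
\end{equation}

Theorem~\ref{main} will follow from the next result.

\begin{proposition}\label{pro}
Assume {\rm(H1)} and {\rm(H2)}. For every large $k$ satisfying
\eqref{kn}, there are $t\asymp k^2\ln k$ and $z\in\mathcal H$, with
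$|\kappa_\alpha z_\alpha-t|\le C\ln k$ for all $\alpha$, such that $X(z)$
is $t$-admissible and \eqref{eq} has a solution
$$
u=W_{X(z)}+\phi,\qquad\|\phi\|\le e^{-t/3},
$$
which is invariant under the rotation $\omega$.
\end{proposition}

We carry out the reduction for arbitrary admissible configurations, and
return to wheels afterwards. Choose cut-off functions $0\le\chi_P\le1$,
equal to $1$ on $B_{c_0t}(P)$ and supported in $B_{2c_0t}(P)$, with
$|\nabla\chi_P|+|D^2\chi_P|\le C/t$. Their supports are disjoint. Let
$\chi_\infty=1-\sum_P\chi_P$.

\begin{lemma}\label{linear}
For large $t$ and $t$-admissible $X$, all $\phi\in H$ and $h\in(\R^N)^X$
satisfy
\begin{equation}\label{lin}
\|\phi\|+|h|\le C\bigl(\|I''(W)\phi-Z^*h\|_*+|Z\phi|\bigr),
\end{equation}
with $C$ independent of $t$ and $X$. Moreover, the map
$(\phi,h)\mapsto(I''(W)\phi-Z^*h,-Z\phi)$ is an isomorphism.
\end{lemma}

\begin{proof}
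Suppose first that $X$ is a single point of type $j$, placed at the
origin. Then $I''(W)$ is diagonal. Its $j$-th entry is
$-\Delta+\lambda_j-3\mu_jU_j^2$. Its other entries,
$-\Delta+\lambda_i-\beta_{ij}U_j^2$, are positive definite by (H1). So
its kernel consists of the derivatives of $U_j\e_j$. If
$I''(W)\phi=Z^*h$ and $Z\phi=0$, we test with these derivatives and
obtain $h=0$ from \eqref{theta}. Then $\phi$ is in the kernel, and
\eqref{theta} gives $\phi=0$. The map in the lemma is a compact
perturbation of an isomorphism, so \eqref{lin} holds in this case.

In general, let $f=I''(W)\phi-Z^*h$. On the support of $\chi_P$, the
operators $I''(W)$ and $I''(U_P\e_{i(P)})$ differ by a matrix of size
$o(1)$ as $t\to\infty$. The commutator of $\Delta$ with $\chi_P$ has
coefficients $O(1/t)$. The estimate for one point, applied to
$(\chi_P\phi,h_P)$, thus gives
$$
\|\chi_P\phi\|^2+|h_P|^2\le C\|\chi_Pf\|_*^2+C|(Z\phi)_P|^2
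+o(1)\|\phi\|^2_{H^1(B_{2c_0t}(P))}.
$$
On the support of $\chi_\infty$ we compare $I''(W)$ with $I''(0)$ in the
same way, and obtain
$\|\chi_\infty\phi\|^2\le C\|f\|_*^2+o(1)\|\phi\|^2$. Writing
$f=f_0+\operatorname{div}f_1$ with
$\|f_0\|_{L^2}+\|f_1\|_{L^2}\le C\|f\|_*$, we see that
$\sum_P\|\chi_Pf\|_*^2\le C\|f\|_*^2$. Adding the inequalities proves
\eqref{lin}. The map is symmetric and bounded below, hence an
isomorphism.
\end{proof}

The interaction potentials $\Phi_i$ and $\Psi_{ij}$ are defined in
\eqref{Phi} and \eqref{Psi} below. With $I_i=\frac{\mu_i}4\int U_i^4$, put
\begin{equation}\label{F0}
F_0(X)=\sum_{P\in X}I_{i(P)}
-\sum_{\substack{\{P,Q\}\subset X\\ P\ne Q,\ i(P)=i(Q)}}\Phi_{i(P)}(|P-Q|)
+\sum_{\text{bonds }\{P,Q\}}\Psi_{i(P)i(Q)}(|P-Q|).
\end{equation}

\begin{proposition}\label{reduction}
There is $\rho_0>0$ such that, for large $t$ and $t$-admissible $X$, the
problem
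\begin{equation}\label{proj}
I'(W+\phi)=Z^*h,\qquad Z\phi=0
\end{equation}
has exactly one solution $(\phi,h)$ with $\|\phi\|\le\rho_0$. It depends
smoothly on the points of $X$, and $\|\phi\|\preceq e^{-t/2}$. The
function $F(X)=I(W+\phi)$ is invariant under isometries of $\R^N$ and has
the following properties.
\begin{itemize}
\item[(i)] $F(X)-F_0(X)\preceq e^{-(1+\gamma_1)t}$.
\item[(ii)] If $X$ remains $t$-admissible when any one point is moved by
a distance at most $1$, then
$|\nabla_P(F-F_0)(X)|\preceq e^{-(1+\gamma_1)t}$ for all $P\in X$.
\item[(iii)] If $\nabla_PF(X)=0$ for all $P\in X$, then $W+\phi$ solves
\eqref{eq}.
\end{itemize}
\end{proposition}

\begin{proof}
For $\|\phi\|\le1$ we have $\|I''(W+\phi)-I''(W)\|\le C\|\phi\|$. So
Lemma~\ref{linear} and the contraction principle give existence and
uniqueness in a ball of fixed radius $\rho_0$, and
$\|\phi\|+|h|\le C\|I'(W)\|_*\preceq e^{-t/2}$. Smoothness follows from
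the implicit function theorem. By uniqueness, $\phi$ and $F$ do not
depend on $t$, and $\phi$ is equivariant under isometries.

(i) We have
$$
I''(W)(\phi-\psi)-Z^*h=-I'(W)-I''(W)\psi+O(\|\phi\|^2),\qquad
Z(\phi-\psi)=-Z\psi .
$$
By \eqref{e3} and \eqref{lin},
$\|\phi-\psi\|\preceq e^{-(1/2+\gamma_1)t}$. Hence
$$
|F(X)-I(W+\psi)|\le\|I'(W+\psi)\|_*\|\phi-\psi\|+C\|\phi-\psi\|^2
\preceq e^{-(1+2\gamma_1)t},
$$
and (i) follows from Proposition~\ref{energy}.

(ii) Move one point $P$ to $P+se$, where $|e|=1$ and $|s|\le1$. The bonds
do not change. All the $s$-derivatives of positive order of $W$, in $H$,
and of $Z$ are bounded independently of $t$ and $X$. We differentiate
\eqref{proj} repeatedly and use the uniform invertibility of its
linearization. By induction, the $r$-th derivative of $(\phi,h)$ is
bounded by a constant $C_r$. Since
\begin{equation}\label{dF}
\partial_sF=h\cdot Z(\partial_sW+\partial_s\phi),
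\end{equation}
we get $|\partial_s^rF|\le C_r$ for $r\ge1$. Also
$|\partial_s^rF_0|\le C_rt$ by Proposition~\ref{pair}. The
Landau--Kolmogorov inequality on $[-1,1]$ states that
$$
|g'(0)|\le C_r\bigl(\|g\|_\infty
+\|g\|_\infty^{1-1/r}\|g^{(r)}\|_\infty^{1/r}\bigr),\qquad r\ge2.
$$
We apply it to $g=F-F_0$ and use (i). As $r$ is arbitrary, (ii) follows.

(iii) Differentiating $Z\phi=0$ gives
$|Z\partial_s\phi|\le C\|\phi\|$. From \eqref{dF} and \eqref{theta} we
then find
$$
\nabla_PF=-\vartheta_{i(P)}h_P+O(e^{-ct}|h|).
$$
There are at most $t$ points, so $h=0$ at a critical point of $F$. Thus
$u=W+\phi$ satisfies $I'(u)=0$.

It remains to show that $u_i>0$. Let $v=\max\{-u_i,0\}$, so that
$v\le|\phi_i|$. By (H1),
$\theta=\max_{j\ne i}\beta_{ij}^+/\Lambda_{ij}<1$. We test the $i$-th
equation with $v$. Using $\|\phi\|=o(1)$, the Sobolev inequality and the
definition of $\Lambda_{ij}$, we obtain
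\begin{align*}
\|v\|_i^2&=\mu_i\int v^4+\sum_{j\ne i}\beta_{ij}\int u_j^2v^2
\le\sum_{i(Q)\ne i}\beta^+_{i\,i(Q)}\int U_Q^2(\chi_Qv)^2+o(1)\|v\|_i^2\\
&\le\theta\sum_Q\|\chi_Qv\|_i^2+o(1)\|v\|_i^2\le(\theta+o(1))\|v\|_i^2 .
\end{align*}
Hence $v=0$. Since $X$ contains points of every type in the application
below, we may and do assume this here; then $u_i\not\equiv0$. Elliptic
regularity and the strong maximum principle give $u_i>0$.
\end{proof}

The next lemma says that only the edges of the wheel matter. It is here
that the condition $i_l\ne i_{l+2}$ is used.

\begin{lemma}\label{geom}
There is $\gamma\in(0,1)$ with the following property. Let $M>1$, let $k$
be large depending on $M$, and suppose that $z\in\mathcal H$ and
\begin{equation}\label{near}
M^{-1}k^2\ln k\le t\le Mk^2\ln k,\qquad
|\kappa_\alpha z_\alpha-t|\le M\ln k\quad\text{for all }\alpha.
\end{equation}
Then $X(z)$ is $t$-admissible, and remains so when one point is moved by
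at most $1$. Its bonds are the edges of the rim. Any two points of the
same type which do not form an edge satisfy $\delta>t+k$.
\end{lemma}

\begin{proof}
The wheel has $k(n+q)=o(t)$ points, and each edge has
$\delta=t+O(\ln k)$. All the $z_\alpha$ have argument $O(k^{-2})$. Since
$(\omega-1)x^j=z_0+\sigma(z_1+\cdots+z_j)$, the points $x^j$ lie within
an angle $O(k^{-2})$ of one ray, and
$$
a_1\sigma|x^j|=(1+j\sigma)t+O(\ln k),\qquad
a_1\bigl(|x^j|-|x^{j-1}|\bigr)=(1+o(1))t .
$$

Consider first two points on spokes. If they are on the same spoke and
are not consecutive, then $\delta\ge(2-o(1))t$. For $\omega^rx^j$ and
$x^{j'}$ with $\omega^r\ne1$ and $j\ne j'$, the law of cosines gives
$$
|\omega^rx^j-x^{j'}|^2\ge\bigl(|x^j|-|x^{j'}|\bigr)^2
+(1-o(1))\sigma^2|x^0|^2,
$$
so $\delta\ge(\sqrt2-o(1))t$. For $j=j'$ the distance is
$|\omega^r-1||x^j|$. This gives $\delta\ge(2-o(1))t$ if
$\omega^r\ne\omega^{\pm1}$. If $\omega^r=\omega^{\pm1}$ and $j\ge1$, it
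gives $\delta\ge t+\sigma t-O(\ln k)>t+k$, because
$\sigma t\asymp k\ln k$.

Every other pair contains a point of the rim. Fix $K$ so large that a
distance at least $Kt$ implies $\delta\ge2t$. The rim lies within
$O(\ln k)$ of the regular $k$-gon with vertices $\omega^rx^n$, whose
sides have length comparable to $t$. The spokes meet these sides at
angles $\pi/2+O(1/k)$. Therefore, after division by $t$ and a rigid
motion, the part of $X(z)$ within distance $Kt$ of a point of the rim is
$o(1)$-close to a part of the following comb. Its base is a line carrying
points of the types $i_l$, $l\in\mathbb Z$, with gaps
$1/(2a_{i_{l-1}i_l})$. At each point with $l\equiv0\pmod q$ starts a
perpendicular tooth of points of type $1$, with gaps $1/a_1$.

It suffices to examine the comb. Each gap of the base next to a point of
type $i$ is at least $1/(2a_i)$. Let $g_0>0$ be the smallest gap. Two
points of the base of types $i\ne j$ which are not consecutive are thus
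at distance at least $1/(2a_{ij})+g_0$. Two points of the base of the
same type $i$ are at least three steps apart by (H2), so their distance
is at least $1/a_i+g_0$. Finally, let $P$ lie on a tooth, off the base,
let $P_0$ be the foot of this tooth, and let $Q\ne P_0$ lie on the base.
Then $P$ and $P_0$ have the same type, $\delta(P_0,Q)\ge1$, and
$|P-Q|^2\ge|P_0-Q|^2+a_1^{-2}$. In all three cases
$\delta\ge1+2\gamma$ for a constant $\gamma\in(0,1/2)$ depending only on
the $a_i$.

This proves (A1), (A2) and the last two assertions, and the estimates
leave room for a displacement of size $1$. Condition (A3) is the
requirement $i_{l-1}\ne i_{l+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro}]
Put $V_\alpha=-\Phi_1$ for $0\le\alpha\le n$ and
$V_{n+l}=\Psi_{i_{l-1}i_l}$ for $1\le l\le q$. By
Proposition~\ref{pair}, for large arguments,
$$
V_\alpha'=\sgn(w_\alpha)f_\alpha\qquad\text{with}\qquad f_\alpha>0 .
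$$
On the open set of those $z\in\mathcal H$ for which $X(z)$ is
$t$-admissible for some large $t$, define $R$ by
$$
\frac1kF(X(z))=\sum_\alpha V_\alpha(|z_\alpha|)+R(z).
$$
This set and the function $R$ are invariant under
$z\mapsto e^{\ii\theta}z$. Suppose that \eqref{near} holds. By
Lemma~\ref{geom} and Proposition~\ref{pair}, each term of \eqref{F0}
coming from a pair which is not an edge has gradient $O(e^{-t-k})$. The
number of these terms, and the norm of the linear map $z\mapsto X(z)$,
are bounded by powers of $k$. So Proposition~\ref{reduction}(ii) yields,
for large $k$,
\begin{equation}\label{gradR}
|\nabla R(z)|\le e^{-t-k/2}.
\end{equation}

\emph{Step 1: the box.} We look for $z$ in the form
$$
z_\alpha=\kappa_\alpha^{-1}(t+s_\alpha)e^{\ii\theta_\alpha},
$$
without imposing $z\in\mathcal H$ for the moment. The real unknowns
$t,s_\alpha,\theta_\alpha$ range over the box
\begin{gather*}
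t_-\le t\le t_+,\qquad|\theta_\alpha|\le1/t_+,\qquad|s_0|\le L,\\
\bigl|s_j-|\ln\sigma|\bigr|\le L\quad(1\le j\le n),\qquad
-4\ln k\le s_{n+l}\le L\quad(1\le l\le q).
\end{gather*}
The constant $L$ is fixed in Step 2. Since $n\sigma\to A>0$ and
$w_{n+l}=-1$, there are constants $0<c_1<c_2$, independent of $L$, such
that for large $k$
$$
c_1\ln k\le\sum_\alpha\frac{w_\alpha s_\alpha}{\kappa_\alpha}\le c_2\ln k .
$$
We take $t_-=c_1\ln k/(2\nu)$ and $t_+=2c_2\ln k/\nu$. Then
$t\asymp k^2\ln k$ by \eqref{nu}. From \eqref{weights} we obtain
$$
\re S(z)=-\nu t+\sum_\alpha\frac{w_\alpha s_\alpha}{\kappa_\alpha}+o(1),
\qquad|\im S(z)|\le C .
$$
Consequently
\begin{equation}\label{sign1}
\re S(z)>0\ \text{ if }t=t_-,\qquad\re S(z)<0\ \text{ if }t=t_+ .
\end{equation}

\emph{Step 2: the balancing equations.} Let
$\Pi z=z-S(z)w/|w|^2$ be the orthogonal projection onto $\mathcal H$,
where $w=(w_\alpha)$. If $|\re S(z)|\le1$, then $|\Pi z-z|\le C$, so
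$\Pi z$ satisfies \eqref{near} with a fixed $M$. Regarding gradients in
$z_\alpha$ as complex numbers, define
$$
r_\alpha=\bigl(1-|\re S(z)|\bigr)\,\nabla_{z_\alpha}(R\circ\Pi)(z)
\quad\text{if }|\re S(z)|\le1,
$$
and $r_\alpha=0$ otherwise. These functions are continuous on the box.
Set
$$
\tau=t^{-\frac{N-1}2}e^{-t},\qquad
G_\alpha=f_\alpha(|z_\alpha|)e^{\ii\theta_\alpha}
+\sgn(w_\alpha)r_\alpha-|w_\alpha|\tau .
$$
By \eqref{gradR}, $|r_\alpha|\le e^{-k/3}\tau$. By
Proposition~\ref{pair} and $t^{(N-1)/2}\le k^3$, there are $c,C>0$,
independent of $L$, such that for large $k$
\begin{align*}
ce^{-s_\alpha}&\le f_\alpha(|z_\alpha|)/\tau\le Ce^{-s_\alpha},
&&0\le\alpha\le n,\\
ck^{-3}e^{-s_\alpha}&\le f_\alpha(|z_\alpha|)/\tau\le Ce^{-s_\alpha},
&&n<\alpha\le n+q .
\end{align*}
We can therefore fix $L$ so that $f_\alpha>2|w_\alpha|\tau$ when
$s_\alpha$ is at the left end of its interval, and
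$f_\alpha<\frac12|w_\alpha|\tau$ when it is at the right end. It follows
that
\begin{equation}\label{sign2}
\re G_\alpha>0\ \text{ at the left end},\qquad
\re G_\alpha<0\ \text{ at the right end}.
\end{equation}
Throughout the box we have $f_\alpha\ge k^{-4}\tau$. Since
$\im G_\alpha=f_\alpha\sin\theta_\alpha+O(e^{-k/3}\tau)$,
\begin{equation}\label{sign3}
\pm\im G_\alpha>0\quad\text{if }\theta_\alpha=\pm1/t_+ .
\end{equation}
The Poincar\'e--Miranda theorem says that a continuous map from a box in
$\R^p$ to $\R^p$ has a zero if, for every $h$, its $h$-th component has
opposite signs on the two faces orthogonal to the $h$-th axis. By
\eqref{sign1}--\eqref{sign3}, there is a point of our box at which
$\re S(z)=0$ and $G_\alpha=0$ for all $\alpha$.

\emph{Step 3: conclusion.} Let
$\mathcal F(z)=\sum_\alpha V_\alpha(|z_\alpha|)+R(\Pi z)$. At the point
just found, the equations $G_\alpha=0$ read
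$$
\nabla_{z_\alpha}\mathcal F(z)=\tau w_\alpha\qquad\text{for all }\alpha.
$$
The projection $\Pi$ is complex linear, so $\mathcal F$ is invariant
under $z\mapsto e^{\ii\theta}z$. Hence
$$
0=\frac d{d\theta}\Big|_{\theta=0}\mathcal F(e^{\ii\theta}z)
=\tau\sum_\alpha w_\alpha\re(\ii z_\alpha)=-\tau\im S(z).
$$
Thus $z\in\mathcal H$. The gradient $\tau w$ is orthogonal to
$\mathcal H$, and $\mathcal F=k^{-1}F(X(\cdot))$ on $\mathcal H$. So
$X(z)$ is a critical point of $F$ among wheels.

Near $X(z)$, the wheels are exactly the configurations fixed by the
rotation $\omega$ and, if $N=3$, by the reflection $x_3\mapsto-x_3$. As
$F$ is invariant under these maps, its full gradient at $X(z)$ is tangent
to the set of wheels, and therefore vanishes. By (H2) the wheel contains
points of every type. Proposition~\ref{reduction} now provides the
solution, and its invariance follows from the uniqueness of $\phi$.
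\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $u^k$ be given by Proposition~\ref{pro}, and let $X_i^k$ be the set
of points of type $i$ in the wheel. It has at least $k$ points, and the
mutual distances are at least $4c_0t\asymp k^2\ln k$. By \eqref{prod},
$$
\|u^k_iu^k_j\|_{L^2}\le\|W_iW_j\|_{L^2}+C\|\phi\|\to0\qquad(i\ne j).
$$
By Proposition~\ref{reduction}(i) and \eqref{F0},
$I(u^k)=\sum_PI_{i(P)}+o(1)\asymp k(n+q)\asymp k^2$. Since the energies
are unbounded, infinitely many of the $u^k$ are not related by rigid
motions.

Suppose that $u_i^k$ is radial about a point $x_0$. Some $P\in X_i^k$
satisfies $|P-x_0|\ge2c_0t$. Fix $\rho$ so large that
$\|U_i\|_{L^2(B_1(y))}<\frac12\|U_i\|_{L^2(B_1(0))}$ when $|y|=\rho$. For
large $k$, the sphere with center $x_0$ through $P$ contains a point $P'$
with $|P'-P|=\rho$. Then $u_i^k$ has the same $L^2$ norm on $B_1(P)$ and
on $B_1(P')$. This is impossible, because $u_i^k-U_P\to0$ in
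$L^2(B_{\rho+1}(P))$.
\end{proof}

\section{Segregated solutions for systems with mixed couplings}

The proof of Theorem~\ref{main} used only (H1) and (H2). To obtain
Theorem~\ref{main2}, we just have to find the sequence in (H2).

\begin{proof}[Proof of Theorem~\ref{main2}]
Call a walk in the repulsion graph \emph{reduced} if it never returns
immediately to the vertex it has just left. For closed walks this is
required cyclically. Condition (H2) asks for a reduced closed walk
through all the vertices.

Every vertex has at least two neighbors. So, starting along any edge
$(i,j)$, we can continue a reduced walk until a vertex is repeated for
the first time. We obtain a cycle, together with a possibly trivial path
leading to it from $i$. Following the path, going once around the cycle
and returning along the path gives a reduced walk $i,j,\cdots,j',i$. In
particular the graph contains a cycle.

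Choose a reduced closed walk whose set $\Sigma$ of vertices is as large
as possible. If $\Sigma$ is not everything, connectedness gives an edge
$(i,j)$ with $i\in\Sigma$ and $j\notin\Sigma$. Let $i,j,\cdots,j',i$ be
as above, and let $i^-,i,i^+$ be three consecutive vertices of the closed
walk. Since $i^-\ne i^+$, we may reverse the closed walk if necessary and
assume that $i^+\ne j'$. Also $i^-\ne j$. Replacing $i^-,i,i^+$ by
$i^-,i,j,\cdots,j',i,i^+$ produces a reduced closed walk with more
vertices, a contradiction. Hence (H2) holds.
\end{proof}

The following example, which uses a familiar identity (compare
\cite{BW,S}), shows that (H1) cannot be relaxed.

\begin{proposition}\label{sharp}
Let $m=4$, $\lambda_1=\lambda_2$, $\mu_1<\mu_2$,
$\mu_1\le\beta_{12}\le\mu_2$, $\beta_{13}=\beta_{23}<0$,
$\beta_{14}=\beta_{24}<0$ and $\beta_{34}<0$. Then \eqref{eq} has no
solution.
\end{proposition}

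\begin{proof}
Test the first equation with $u_2$ and the second with $u_1$, and
subtract. This gives
$$
0=\int_{\R^N}u_1u_2\bigl((\mu_1-\beta_{12})u_1^2
+(\beta_{12}-\mu_2)u_2^2\bigr),
$$
but the integrand is negative.
\end{proof}

In this example the repulsion graph satisfies the assumptions of
Theorem~\ref{main2}, and $\Lambda_{21}=\mu_1$, $\Lambda_{12}=\mu_2$. So,
with the other coefficients fixed, there are infinitely many solutions
for every $\beta_{12}<\mu_1$, and none for $\beta_{12}=\mu_1$.

\appendix

\section{Energy expansions}

Let $e_1$ be the first coordinate vector of $\R^N$. The interaction of
two bumps of type $i$ is measured by
\begin{equation}\label{Phi}
\Phi_i(d)=\mu_i\int_{\R^N}U_i^3(x)U_i(x+de_1)\,dx .
\end{equation}
Now let $P,Q$ have types $i\ne j$ with $\beta_{ij}<0$ and $a_i\le a_j$,
and let $d=|P-Q|$. With $E_{PQ}$ and $\psi_{PQ}$ as in \eqref{psi}, the
quantities
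$$
\Theta_{ij}(d)=\int_{\R^N}U_P^2U_Q^2,\qquad
T_{ij}(d)=\int_{\R^N}E_{PQ}\psi_{PQ}
$$
depend only on $d$. We define
\begin{equation}\label{Psi}
\Psi_{ij}=\Psi_{ji}=
\begin{cases}
\frac12(b_{ij}\Theta_{ij}+T_{ij}),& a_i<a_j,\\[2pt]
\frac12(b_{ij}\Theta_{ij}+T_{ij}+T_{ji}),& a_i=a_j.
\end{cases}
\end{equation}

\begin{proposition}\label{pair}
The functions $\Phi_i$ and $\Psi_{ij}$ are smooth, and each of their
derivatives is bounded. They are $O(e^{-a_id})$ and $O(e^{-2a_{ij}d})$,
respectively. For large $d$,
\begin{gather*}
-\Phi_i'(d)\asymp d^{-\frac{N-1}2}e^{-a_id},\\
c\,d^{-(N-1)}e^{-2a_{ij}d}\le-\Psi_{ij}'(d)
\le Cd^{-\frac{N-1}2}e^{-2a_{ij}d}.
\end{gather*}
\end{proposition}

\begin{proof}
Take $Q=0$, $P=-de_1$ and $v_d=U_i(\cdot+de_1)$. Then
\begin{equation}\label{T}
T_{ij}(d)=-\int_{\R^N}E_d\,(-\Delta+\lambda_i+b_{ij}U_j^2)^{-1}E_d,
\qquad E_d=b_{ij}U_j^2v_d .
\end{equation}
All the derivatives of $U$ are bounded, which gives the first assertion.
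The bounds on the functions themselves follow by integrating those on
their derivatives. By \eqref{decay}, as $d\to\infty$,
\begin{equation}\label{ratio}
\frac{v_d(x)}{U_i(d)}\to e^{-a_ix_1},\qquad
\frac{\partial_dv_d(x)}{U_i(d)}\to-a_ie^{-a_ix_1}
\end{equation}
pointwise, and both quotients are bounded by $C(1+|x|)e^{a_i|x|}$.
Dominated convergence gives the estimate for $\Phi_i'$.

{\bf Case (1)}: $a_i<a_j$. For $v\in L^2(U_j^2dx)$ let
$$
\mathcal Q(v)=\min_{\varphi\in H^1(\R^N)}
\Bigl(\|\varphi\|_i^2+b_{ij}\int_{\R^N}U_j^2(v+\varphi)^2\Bigr).
$$
This is a bounded quadratic form on $L^2(U_j^2dx)$. It is positive for
$v\ne0$, since $\mathcal Q(v)=0$ forces first $\varphi=0$ and then $v=0$.
For $v=v_d$ the minimizer is $\psi_{PQ}$, and testing \eqref{psi} with
$\psi_{PQ}$ shows that $\mathcal Q(v_d)=2\Psi_{ij}(d)$. As $a_i<a_j$, the
convergence in \eqref{ratio} holds in $L^2(U_j^2dx)$. Hence
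$$
-\Psi_{ij}'(d)=\bigl(a_i\mathcal Q(e^{-a_ix_1})+o(1)\bigr)U_i(d)^2
\asymp d^{-(N-1)}e^{-2a_id}.
$$

{\bf Case (2)}: $a_i=a_j=a$. The bound following \eqref{ratio} gives
$\|E_d\|_{L^2}+\|\partial_dE_d\|_{L^2}\le CU_i(d)$. So, by \eqref{T},
\begin{equation}\label{Tbound}
|T_{ij}'(d)|+|T_{ji}'(d)|\le Cd^{-(N-1)}e^{-2ad}.
\end{equation}
Next, $\Theta_{ij}(d)=\int U_i^2(x)U_j^2(x-de_1)\,dx$. Differentiating
and reflecting in the plane $x_1=0$, we find
$$
-\Theta_{ij}'(d)=\int_{\{x_1>0\}}\bigl(-\partial_1(U_i^2)(x)\bigr)
\bigl(U_j^2(x-de_1)-U_j^2(x+de_1)\bigr)\,dx .
$$
Both factors are nonnegative. Write $x=(x_1,x')$ and consider the region
$1\le x_1\le d/2$, $|x'|^2\le x_1$. There $|x|\le x_1+\frac12$,
$|x-de_1|\le d-x_1+\frac12$ and $|x+de_1|\ge|x-de_1|+1$. So the first
factor is at least $cx_1^{-(N-1)}e^{-2ax_1}$, and the second is at least
$cd^{-(N-1)}e^{-2a(d-x_1)}$. Therefore
$$
-\Theta_{ij}'(d)\ge cd^{-(N-1)}e^{-2ad}\int_1^{d/2}s^{-\frac{N-1}2}\,ds .
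$$
The last integral tends to infinity because $N\le3$. Together with
\eqref{Tbound}, this gives the lower bound for $-\Psi_{ij}'$.

For the upper bound, note that $|\Theta_{ij}'|\le C\Theta_{ij}$. Since
$U_j$ is a multiple of $U_i$, it is enough to integrate over the
half-space $|x|\le|x-de_1|$. The part $|x|>d$ contributes $O(e^{-3ad})$.
On the rest, $U_j^2(x-de_1)\le Cd^{-(N-1)}e^{-2a(d-x_1)}$, and
$\int_{|x|=r}e^{-2a(r-x_1)}\,dS\le C(1+r)^{(N-1)/2}$. Hence
$$
\Theta_{ij}(d)\le Cd^{-(N-1)}e^{-2ad}\int_0^d(1+r)^{-\frac{N-1}2}\,dr
\le Cd^{-\frac{N-1}2}e^{-2ad}. \qedhere
$$
\end{proof}

\begin{proposition}\label{energy}
For large $t$ and $t$-admissible $X$, we have
$$
I(W+\psi)-F_0(X)\preceq e^{-(1+\gamma_1)t},
$$
after decreasing $\gamma_1$ if necessary.
\end{proposition}

\begin{proof}
We begin with $I(W)$. By the equation for $U_i$,
$$
\frac12\|W_i\|_i^2=\sum_{i(P)=i}2I_i+\sum_{\{P,Q\}}\Phi_i(|P-Q|),
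$$
where the last sum is over unordered pairs of distinct points of type
$i$. In $\frac{\mu_i}4\int W_i^4$, the monomials $U_P^4$ and $U_P^3U_Q$
contribute $\sum_PI_i+2\sum_{\{P,Q\}}\Phi_i(|P-Q|)$. In any other
monomial no point occurs more than twice. Its four factors can then be
split into two pairs of distinct points, so its integral is
$\preceq e^{-2t}$ by \eqref{prod}.

A monomial in $W_i^2W_j^2$, $i\ne j$, has the form
$U_PU_{P'}U_QU_{Q'}$ with $P,P'$ of type $i$ and $Q,Q'$ of type $j$. For
it, the minimum in \eqref{prod} is at least each of
$$
\tfrac12\bigl(\delta(P,Q)+\delta(P',Q')\bigr),\qquad
\tfrac12\bigl(\delta(P,Q')+\delta(P',Q)\bigr).
$$
So its integral is $\preceq e^{-(1+\gamma/2)t}$ unless all four pairs are
bonds. In that case $P=P'$ and $Q=Q'$ by (A3). There are at most $Ct^4$
monomials in all. Thus, up to an error $\preceq e^{-(1+\gamma/2)t}$,
\begin{equation}\label{IW}
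I(W)=\sum_PI_{i(P)}-\sum_{i(P)=i(Q)}\Phi_{i(P)}(|P-Q|)
+\frac12\sum_{\text{bonds}}b_{i(P)i(Q)}\int_{\R^N}U_P^2U_Q^2 ,
\end{equation}
where the sums over pairs are as in \eqref{F0}.

Next, Taylor's formula gives
$$
I(W+\psi)-I(W)=\frac12\langle I'(W),\psi\rangle
+\frac12\langle I'(W)+I''(W)\psi,\psi\rangle+O(\|\psi\|^3).
$$
By \eqref{e1}--\eqref{e3}, up to an error $\preceq e^{-(1+\gamma_1)t}$,
the right-hand side equals
$$
\frac12\sum\int_{\R^N}E_{PQ}\,\psi_{P'Q'},
$$
summed over all $(P,Q),(P',Q')\in\mathcal B$ with $i(P)=i(P')$. If
$Q\ne Q'$, then $|Q-Q'|>4c_0t$, and the integral is
$\preceq e^{-(1+c)t}$ by \eqref{point}. If $Q=Q'$, then $P=P'$ by (A3),
and the integral is $T_{i(P)i(Q)}(|P-Q|)$. Adding these terms to
\eqref{IW} and recalling \eqref{Psi}, we obtain $F_0(X)$.
\end{proof}

\end{document}
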